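\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\plus}{\textsuperscript{+}}

\title{\sc\Large A Short Proof of the Characterization\\
of Decomposable Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chatterji and Zeng showed that a rich preference domain over a finite
Cartesian product is decomposable if and only if it is a multidimensional
hybrid domain. We give a short proof of this theorem from the definitions.
It requires no characterization of marginal rules and no classification of
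marginal domains. The main tool is a convexity property: under a unanimous
and strategy-proof social choice function, a voter's option set contains
every path of strongly connected elements whose two ends it contains. The
proof also shows that the Interior\plus{} property and the no-detour
condition can be dropped from the richness assumption.
\end{abstract}

\section{Introduction}\label{sec:intro}

A society that must settle several issues at once will often want to settle
them one at a time. This is compatible with incentives, and entails no loss,
when the strategy-proof rules for the whole problem are exactly the
combinations of strategy-proof rules for the separate issues. A preference
domain with this property is called \emph{decomposable}. \citet{CZa} proved
that, among the domains they call rich, the decomposable ones are precisely
the \emph{multidimensional hybrid domains}. Roughly speaking, preferences in
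such a domain are single-peaked on each issue except between two thresholds.

Their proof has eleven lemmas and relies on three further results. The first
is a tops-only theorem \citep[Proposition~2]{CZ2019}. The second is a
characterization of all strategy-proof marginal rules as fixed ballot rules,
which is proved in their supplementary material. The third is a
classification of unidimensional domains \citep[Corollary~2]{CZb}.

We give a proof that invokes no outside result. The tops-only theorem is
replaced by a short direct argument, and the other two results are not needed
at all. Instead we use two facts about a graph on the elements of each
component, the graph of strong connectedness. First, if every path from a
voter's favorite element to $v$ passes through $u$, then she prefers $u$ to
$v$ \emph{whatever is decided on the other components}
(Lemma~\ref{lem:cut}). Second, the set of elements that a voter can obtain
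from a strategy-proof marginal rule contains every path between two of its
members (Proposition~\ref{prop:convex}). Together these facts show that
marginal rules can be combined without creating an opportunity to manipulate.
The first fact also allows the thresholds to be read directly from the graph.

The argument gives somewhat more than the original theorem
(Theorem~\ref{thm:general}). Under minimal richness and a no-restoration
condition alone, decomposability is equivalent to top-separability. A pair of
completely reversed preferences is needed only to express top-separability as
hybridness.

Section~\ref{sec:example} illustrates the idea, Section~\ref{sec:prelim}
contains the model, and Section~\ref{sec:results} states the results.
Section~\ref{sec:final} discusses earlier work and identifies the steps that
we borrow from it. All proofs are given in full in the Appendix.

\section{A heuristic example}\label{sec:example}

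Suppose that one of the issues is the location of a facility at one of five
stations. Stations $2$, $3$ and $4$ form a triangle, station $1$ is attached
to $2$, and station $5$ is attached to $4$. Consider a voter who lives at
station $1$. Her route to $5$ must pass through $4$, so she prefers $4$ to $5$
however the other issues are settled. In contrast, she can reach either of $3$
and $4$ without passing through the other, and her ranking of these two may
depend on the other issues.

Fix the reports of the remaining voters. If the rule for this issue lets her
choose from $\{4,5\}$, she receives $4$ and has no reason to misreport. The
menu $\{3,4\}$ would be dangerous. The rule might give her $3$, on the basis
of her marginal preference, when the decisions on the other issues make her
prefer $4$. But Proposition~\ref{prop:convex} says that this menu cannot
occur. Since $(3,2,4)$ is a path, a menu that contains $3$ and $4$ also
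contains $2$, and she always prefers $2$ to both. We thus exclude the
manipulation without knowing the form of the rule.

\section{Preliminaries}\label{sec:prelim}

We work in the model of \citet{CZa}. Let $X$ be a finite set. A
\textbf{domain} over $X$ is a set $\E$ of linear orders over $X$, called
preferences. We write $u\mathrel{R}v$ if $R$ ranks $u$ strictly above $v$, and
$r_1(R)$ for the top element, or \textbf{peak}, of $R$. The domain is
\textbf{minimally rich} if each element of $X$ is the peak of some $R\in\E$.

For $n\geq2$ voters, a \textbf{social choice function} (SCF) is a map
$g:\E^n\to X$. It is a \textbf{rule} if it is unanimous, that is, if it
selects $u$ whenever all peaks equal $u$. The \textbf{option set} of voter $i$
at $R_{-i}\in\E^{n-1}$ is $\{g(R,R_{-i}):R\in\E\}$. The SCF is
\textbf{strategy-proof} if $g(R_i,R_{-i})$ is always the $R_i$-best element of
this set.

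The set of alternatives is $A=\times_{s\in M}A^s$, where $M=\{1,\dots,m\}$ is
the set of \textbf{components}, $m\geq2$ and $2\leq|A^s|<\infty$. We write
$A^{-s}=\times_{t\neq s}A^t$ and $a=(a^s,a^{-s})$. When $s$ is understood,
$(u,z)$ is the alternative formed from $u\in A^s$ and $z\in A^{-s}$. The
symbol $\D$ always denotes a domain over $A$. Preferences, SCFs and rules over
a single $A^s$ are called \textbf{marginal}.

Graphs are undirected, and a \textbf{path} does not repeat a vertex. Two
vertices are \textbf{connected} in a graph if they coincide or are the ends of
a path. A \textbf{leaf} is a vertex with exactly one neighbor, and $G-u$ is
the graph $G$ with the vertex $u$ deleted.

\subsection{Separable and top-separable preferences}

A preference $P$ over $A$ is \textbf{separable} if, for all $s$ and all
distinct $u,v\in A^s$, its ranking of $(u,z)$ and $(v,z)$ is the same for
every $z\in A^{-s}$. A preference $P$ with peak $x$ is \textbf{top-separable}
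\citep{LW1999} if
\[
(x^s,z)\mathrel{P}(v,z)\qquad
\text{for all } s\in M,\ v\in A^s\setminus\{x^s\} \text{ and } z\in A^{-s}.
\]
A domain is top-separable if all its members are.

Every preference $P$ with peak $x$ \textbf{induces} a marginal preference
$[P]^s$, which ranks $u$ above $v$ exactly when
$(u,x^{-s})\mathrel{P}(v,x^{-s})$. The peak of $[P]^s$ is $x^s$. Hence the
\textbf{induced marginal domain} $[\D]^s=\{[P]^s:P\in\D\}$ is minimally rich
whenever $\D$ is.

\subsection{Decomposable domains}

An SCF $f:\D^n\to A$ is \textbf{assembled} from the marginal SCFs
$f^s:([\D]^s)^n\to A^s$, $s\in M$, if
\[
f(P_1,\dots,P_n)^s=f^s([P_1]^s,\dots,[P_n]^s)
\qquad\text{for all } s\in M \text{ and } P_1,\dots,P_n\in\D .
\]

\begin{definition}
A domain $\D$ is \textbf{decomposable} if, for every $n\geq2$, the
strategy-proof rules $\D^n\to A$ are exactly the SCFs assembled from
strategy-proof marginal rules.
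\end{definition}

\section{Results}\label{sec:results}

\subsection{Multidimensional hybrid domains and option sets}

Let $\E$ be a domain over $X$. Distinct $u,v\in X$ are \textbf{strongly
connected} \citep{CSS2013}, written $u\approx v$, if $\E$ contains two
preferences with peaks $u$ and $v$ that differ only by an exchange of their
top two elements. Let $G(\E)$ be the graph on $X$ whose edges are the strongly
connected pairs, and put $G^s=G([\D]^s)$.

Given a linear order $\prec^s$ over $A^s$, let $\langle u,v\rangle$ be the
closed interval between $u$ and $v$, and let
$\Int\langle u,v\rangle=\langle u,v\rangle\setminus\{u,v\}$. Two elements
$\underline{x}^s,\overline{x}^s\in A^s$ are \textbf{thresholds} if they are
equal or $|\langle\underline{x}^s,\overline{x}^s\rangle|\geq3$.

\begin{definition}\label{def:hybrid}
A domain $\D$ is a \textbf{multidimensional hybrid domain} if it is
top-separable and each $s\in M$ admits a linear order $\prec^s$ and thresholds
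$\underline{x}^s,\overline{x}^s$ with the following
properties.\footnote{This combines Definitions~2 and~3 of \citet{CZa}. The
orders $\prec^s$ are not given in advance: their proof of necessity, like
ours, derives them from the domain.}
\begin{itemize}
\item[(i)] If $P\in\D$, $u\in\Int\langle r_1(P)^s,v\rangle$ and
$u\notin\Int\langle\underline{x}^s,\overline{x}^s\rangle$, then
$(u,z)\mathrel{P}(v,z)$ for all $z\in A^{-s}$.
\item[(ii)] The graph $G^s$ is connected. If
$\underline{x}^s\neq\overline{x}^s$, its subgraph induced by
$\langle\underline{x}^s,\overline{x}^s\rangle$ has no leaf.
\end{itemize}
\end{definition}

Call a set of vertices \textbf{convex} if it contains every path whose two
ends it contains. This refers to all paths, not only to shortest ones. The
following is all that we need to know about marginal rules.

\begin{proposition}\label{prop:convex}
Let $\E$ be a minimally rich domain over a finite set $X$. Every option set of
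a strategy-proof rule $g:\E^n\to X$ is convex in $G(\E)$.
\end{proposition}

Appendix~\ref{app:convex} gives the proof.

\subsection{The Theorem}

Two preferences over $A$ are \textbf{adjacent}, written $P\sim P'$, if $P'$
results from $P$ by exchanging two consecutively ranked alternatives. They are
\textbf{adjacent\plus}, written $P\sim^+P'$, if both are separable and there
are $s\in M$ and distinct $u,v\in A^s$ such that $(u,z)$ and $(v,z)$ are
consecutive in $P$ for every $z\in A^{-s}$, and $P'$ results from $P$ by
exchanging all these pairs. We regard $\D$ as a graph whose edges are the
adjacent and the adjacent\plus{} pairs.

\begin{definition}\label{def:rich}
A minimally rich domain $\D$ is \textbf{rich} if it has the four properties
below.
\begin{itemize}
\item \textbf{No-restoration.} For all $P,P'\in\D$ with distinct peaks and all
$a,b\in A$, some path from $P$ to $P'$ changes the ranking of $a$ and $b$ at
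most once.
\item \textbf{No-detour.} If the peaks of $P,P'\in\D$ differ in component $s$
only, then along some path from $P$ to $P'$ all peaks agree outside $s$.
\item \textbf{Interior\plus.} If distinct $P,P'\in\D$ have the same peak, then
along some path from $P$ to $P'$ the peak is constant.
\item \textbf{Diversity\plus.} The domain contains two separable preferences
that are \textbf{complete reversals}, that is, they rank every pair
oppositely.
\end{itemize}
\end{definition}

The first two properties together form the Exterior\plus{} property of
\citet{CZ2019,CZa}. The no-restoration idea is due to \citet{S2013}.

\begin{theorem}[\citealp{CZa}]\label{thm:main}
A rich domain is decomposable if and only if it is a multidimensional hybrid
domain.
\end{theorem}

Theorem~\ref{thm:main} follows at once from the two parts of the next result,
which is proved in Appendix~\ref{app:theorem}.

\begin{theorem}\label{thm:general}
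Let $\D$ be minimally rich and satisfy no-restoration.
\begin{itemize}
\item[\rm(a)] $\D$ is decomposable if and only if it is top-separable.
\item[\rm(b)] If $\D$ contains two complete reversals, then it is
top-separable if and only if it is a multidimensional hybrid domain.
\end{itemize}
\end{theorem}

\section{Final remark and literature review}\label{sec:final}

Theorem~\ref{thm:general} separates two questions: whether the strategy-proof
rules are the combinations of marginal rules, and what the marginal rules are.
We address only the first. \citet{CZa} also answer the second, in terms of the
rules of \citet{M1980}, in their Proposition~1 and Corollary~1. We neither use
nor reprove those two results.

Decomposition theorems go back to \citet{BJ1983}, and were obtained for
various domains by \citet{BSZ1991}, \citet{BGS1993}, \citet{LS1999} and
\citet{LW1999}. The closest work is of course \citet{CZa}, and we keep several
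of its elementary steps. Our Lemmas~\ref{lem:edge}, \ref{lem:decompose}
and~\ref{lem:topsep} follow arguments in the proofs of their Lemmas~2 and~8,
Lemma~5, and Lemma~1, respectively. The link between top-separability and
combinations of dictatorships appears already in \citet{CZ2019}. Our
Lemma~\ref{lem:own} has the conclusion of their Lemma~4, but is proved without
the no-detour condition.

Our Lemma~\ref{lem:cut} builds on their Lemma~10. They state that lemma for
induced marginal preferences, and use it only at the end, to exclude leaves.
We observe that the same reasoning applies for every fixed choice of the other
components, and base both directions of the theorem on it. The exclusion of
leaves in Lemma~\ref{lem:hybrid} shortens their Lemma~11 by means of an
explicit choice of thresholds. In one dimension, \citet{CRSSZ2022} proved that
minimal richness, diversity and no-restoration imply hybridness, and
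Theorem~\ref{thm:general}(b) is the multidimensional counterpart of that
result.

Lemma~\ref{lem:inactive} is a short deterministic form of the tops-only
arguments of \citet{CZ2018,CZ2019}, in which the other voters are moved along
paths without restoration; see also \citet{KRSYZ2021}. Option sets are a
standard tool \citep{BP1990,W2008}. The proof of
Proposition~\ref{prop:convex} uses two devices from the study of dictatorial
domains: letting several voters report alike, and passing a voter's power from
one edge of a graph to the next \citep{ACS2003,CZb,PPS2025}. The proposition
extends the familiar fact that option sets on the single-peaked domain are
intervals. We do not know of an earlier statement of it for arbitrary
minimally rich domains, or of its use to assemble marginal rules.

\newpage
\appendix
\section*{Appendix}

Both proofs use the following immediate consequence of strategy-proofness.
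\begin{itemize}
\item[(S)] If the outcome changes when one voter changes her report, then her
two reports rank the two outcomes oppositely.
\end{itemize}

\section{Proof of Proposition \ref{prop:convex}}\label{app:convex}

By symmetry it suffices to treat voter $n$. Fix $R_1,\dots,R_{n-1}\in\E$. For
$0\leq j\leq n-1$, let $O_j$ be the set of outcomes of $g$ at profiles where
voters $1,\dots,j$ report $R_1,\dots,R_j$. Then $O_0=X$ is convex, and
$O_{n-1}$ is the option set. Let $1\leq j\leq n-1$ and assume that $O_{j-1}$
is convex. We show that $O_j$ is convex.

Define a two-voter SCF by
\[
h(R,R')=g(R_1,\dots,R_{j-1},R,R',\dots,R').
\]
If several voters switch one at a time to a common report, then by
strategy-proofness each switch weakly improves the outcome according to that
report. It follows that $h$ is strategy-proof and that, for all $R\in\E$,
\begin{align}
h(R,R)&\ \text{is the $R$-best element of } O_{j-1},\label{eq:diag}\\
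h(R_j,R)&\ \text{is the $R$-best element of } O_j.\label{eq:best}
\end{align}
Let $B(R')=\{h(R,R'):R\in\E\}$ be the option set of the first voter under $h$.
For each edge $\{u,v\}$ of $G(\E)$, fix $R_{uv},R_{vu}\in\E$ that witness
$u\approx v$, where $R_{uv}$ ranks $u$ first and $v$ second. Write $u\to v$ if
$u\approx v$ and $u\in B(R_{vu})$. In that case $h(R_{uv},R_{vu})=u$.

\medskip\noindent
\textsc{Claim 1}: If $u\to v$ and $v\in B(R')$, then $u\in B(R')$.

\smallskip
Since $v\in B(R')$, we have $h(R_{uv},R')\in\{u,v\}$. If this outcome were
$v$, the second voter would gain at $(R_{uv},R_{vu})$ by reporting $R'$. So it
is $u$.

\medskip\noindent
\textsc{Claim 2}: If $(u,v,w)$ is a path, $v\in O_{j-1}$ and $u\to v$, then
$v\to w$.

\smallskip
By \eqref{eq:diag}, $v\in B(R_{vw})$, so Claim~1 gives $h(R_{uv},R_{vw})=u$.
As $R_{vw}$ and $R_{wv}$ disagree only on $\{v,w\}$, (S) gives
$h(R_{uv},R_{wv})=u$. Now consider the profile $(R_{vu},R_{wv})$. The first
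voter can obtain $u$ by reporting $R_{uv}$, so the outcome lies in $\{v,u\}$.
By \eqref{eq:diag}, the second voter can obtain $v$ by reporting $R_{vu}$, so
the outcome lies in $\{w,v\}$. The outcome is therefore $v$, and
$v\in B(R_{wv})$.

\medskip
Suppose that $O_j$ is not convex. Then some path $(v_0,\dots,v_k)$ with
$k\geq2$ meets $O_j$ exactly in its ends. Orient it so that
$v_0\mathrel{R_j}v_k$. It lies in $O_{j-1}$, because $O_{j-1}$ is convex and
contains $O_j$. By \eqref{eq:best}, $h(R_j,R_{v_1v_0})=v_0$, so $v_0\to v_1$.
Claim~2 now yields $v_0\to v_1\to\dots\to v_k$.

Take $R'\in\E$ with peak $v_k$. By \eqref{eq:best}, $h(R_j,R')=v_k$, so $v_k$
is the $R_j$-best element of $B(R')$. But Claim~1, applied backwards along the
path, gives $v_0\in B(R')$. This contradicts $v_0\mathrel{R_j}v_k$. \qed

\section{Proof of Theorem \ref{thm:general}}\label{app:theorem}

Throughout, $\D$ is minimally rich and satisfies no-restoration. Part~1
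derives two properties of $\D$ from top-separability. Part~2 shows that
top-separability is sufficient for decomposability. Part~3 shows that it is
necessary, and that it implies hybridness when $\D$ contains complete
reversals.

For an edge $(P,P')$ of $\D$, let $\Gamma(P,P')$ be the set of unordered pairs
that $P$ and $P'$ rank oppositely. For a $\sim$-edge this is a single pair.
For a $\sim^+$-edge it has the form
$\big\{\{(u,z),(v,z)\}:z\in A^{-s}\big\}$, and is therefore determined by any
one of its members. In both cases the pairs in $\Gamma(P,P')$ are disjoint.

We use no-restoration in the following form. Two preferences with distinct
peaks are joined by a path, and if they agree on a given pair, the path can be
chosen so that all its members agree on that pair.

\subsection*{Part 1: Paths in a top-separable domain}

In Parts~1 and~2, $\D$ is assumed to be top-separable.

\begin{lemma}\label{lem:edge}
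Let $(P,P')$ be an edge of $\D$ with peaks $x$ and $y$, and let $x^s\neq y^s$.
Then $P\sim^+P'$,
$\Gamma(P,P')=\big\{\{(x^s,z),(y^s,z)\}:z\in A^{-s}\big\}$ and
$x^s\approx y^s$.
\end{lemma}

\begin{proof}
By top-separability, every pair $\{(x^s,z),(y^s,z)\}$ belongs to
$\Gamma(P,P')$. There are at least two such pairs, so $P\sim^+P'$ and no other
pair is reversed. Since $\{x,y\}$ is reversed, $x^{-s}=y^{-s}$. Thus $[P]^s$
and $[P']^s$ have peaks $x^s$ and $y^s$ and disagree on no pair other than
$\{x^s,y^s\}$. Hence $x^s\approx y^s$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $s\in M$, let $u,v\in A^s$ be distinct, and let $z\in A^{-s}$.
\begin{itemize}
\item[\rm(i)] The graph $G^s$ is connected.
\item[\rm(ii)] If $P,P'\in\D$ have distinct peaks and both rank $(v,z)$ above
$(u,z)$, then they are joined by a path on which no peak has $s$-component
$u$.
\item[\rm(iii)] If $P\in\D$ and $(v,z)\mathrel{P}(u,z)$, then $r_1(P)^s$ and
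$v$ are connected in $G^s-u$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:edge}, at each step of a path in $\D$ the $s$-component of
the peak either stays fixed or moves along an edge of $G^s$. With minimal
richness, this gives (i). For (ii), take a path whose members all rank $(v,z)$
above $(u,z)$. By top-separability, none of their peaks has $s$-component $u$.
Statement (iii) is trivial if $r_1(P)^s=v$. Otherwise apply (ii) to $P$ and a
preference with peak $(v,z)$, and follow the $s$-components of the peaks.
\end{proof}

\subsection*{Part 2: Sufficiency}

For the next three lemmas, fix a strategy-proof rule $f:\D^n\to A$. Call an
edge $(P,P')$ of $\D$ \emph{active} if $f(P,P_{-i})\neq f(P',P_{-i})$ for some
voter $i$ and some $P_{-i}\in\D^{n-1}$.

\begin{lemma}\label{lem:inactive}
The two ends of an active edge have distinct peaks.
\end{lemma}

\begin{proof}
Suppose that $(P,P')$ is active and $r_1(P)=r_1(P')=x$. By
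Lemma~\ref{lem:edge}, the ends of every $\sim$-edge have a common peak. So we
may choose $(P,P')$ to be a $\sim$-edge, unless every active edge is a
$\sim^+$-edge. Fix $\{c,d\}\in\Gamma(P,P')$. Choose $i$ and $P_{-i}$ with
$f(P,P_{-i})\neq f(P',P_{-i})$ so that as many members of $P_{-i}$ as possible
have peak $x$. By unanimity, $r_1(P_j)\neq x$ for some $j\neq i$. From now on
we display only the reports of $i$ and $j$, in that order.

One of $P$ and $P'$ agrees with $P_j$ on $\{c,d\}$. Move voter $j$ from $P_j$
to that preference along a path on which no edge reverses $\{c,d\}$. At the
end her peak is $x$, so by the choice of $P_{-i}$ the reports $P$ and $P'$ of
voter $i$ then give the same outcome. Hence the path has an edge $(Q,Q')$ with
\[
f(P,Q)=a\neq b=f(P',Q)\qquad\text{and}\qquad f(P,Q')=f(P',Q')=e .
\]
This edge is active, since $e$ differs from $a$ or from $b$. If $e$ differed
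from both, (S) would put the intersecting pairs $\{a,e\}$ and $\{b,e\}$ in
$\Gamma(Q,Q')$. So $e\in\{a,b\}$, and (S) gives
$\{a,b\}\in\Gamma(P,P')\cap\Gamma(Q,Q')$.

If $P\sim P'$, then $\{c,d\}=\{a,b\}$. Otherwise both edges are
$\sim^+$-edges, so $\Gamma(P,P')=\Gamma(Q,Q')$. In either case $(Q,Q')$
reverses $\{c,d\}$, contrary to the choice of the path.
\end{proof}

\begin{lemma}\label{lem:own}
If $P,P'\in\D$ and $r_1(P)^s=r_1(P')^s$, then
$f(P,P_{-i})^s=f(P',P_{-i})^s$ for all $i$ and $P_{-i}$.
\end{lemma}

\begin{proof}
Put $\varphi(Q)=f(Q,P_{-i})^s$. Consider an edge $(Q,Q')$ with
$\varphi(Q)\neq\varphi(Q')$. By Lemma~\ref{lem:inactive} its peaks differ in
some component $t$. By (S) and Lemma~\ref{lem:edge}, the two outcomes are
$(r_1(Q)^t,z)$ and $(r_1(Q')^t,z)$ for some $z\in A^{-t}$. Hence $t=s$ and
\begin{equation}\label{eq:move}
\varphi(Q)\in\{r_1(Q)^s,r_1(Q')^s\}.
\end{equation}

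Let $v=r_1(P)^s=r_1(P')^s$, and assume first that $r_1(P)\neq r_1(P')$. If
$\varphi(P)\neq\varphi(P')$, then one of these elements, say $u=\varphi(P)$,
differs from $v$. By top-separability, both preferences rank $(v,z)$ above
$(u,z)$ for any $z\in A^{-s}$. Take the path provided by
Lemma~\ref{lem:cut}(ii). The first edge on which $\varphi$ leaves the value
$u$ violates \eqref{eq:move}. So $\varphi(P)=\varphi(P')$.

If $r_1(P)=r_1(P')$, choose $P''\in\D$ with a different peak whose
$s$-component is $v$. This is possible because $|A^{-s}|\geq2$. The first case
gives $\varphi(P)=\varphi(P'')=\varphi(P')$.
\end{proof}

\begin{lemma}\label{lem:decompose}
The rule $f$ is assembled from strategy-proof marginal rules.
\end{lemma}

\begin{proof}
For $R_1,\dots,R_n\in[\D]^s$, set $f^s(R_1,\dots,R_n)=f(P_1,\dots,P_n)^s$,
where the $P_j\in\D$ are any preferences with $r_1(P_j)^s=r_1(R_j)$. This is
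well defined by Lemma~\ref{lem:own}, applied to one voter at a time. Clearly
$f$ is assembled from $f^1,\dots,f^m$, and each $f^s$ inherits unanimity from
$f$.

Let voter $i$ deviate from the marginal profile $(R_1,\dots,R_n)$ to $R_i'$.
Write $R_i=[P_i]^s$ with $P_i\in\D$, and let $z=r_1(P_i)^{-s}$. Choose
$P_i'\in\D$ with peak $(r_1(R_i'),z)$ and, for $j\neq i$, choose $P_j\in\D$
with peak $(r_1(R_j),z)$. By unanimity of $f^t$ for $t\neq s$,
\[
f(P_i,P_{-i})=\big(f^s(R_i,R_{-i}),z\big)\quad\text{and}\quad
f(P_i',P_{-i})=\big(f^s(R_i',R_{-i}),z\big).
\]
Since $f$ is strategy-proof, $P_i$ ranks the first alternative weakly above
the second. By the definition of $[P_i]^s$, the deviation to $R_i'$ is not
profitable.
\end{proof}

\begin{lemma}\label{lem:assemble}
Every SCF $f:\D^n\to A$ assembled from strategy-proof marginal rules
$f^1,\dots,f^m$ is a strategy-proof rule.
\end{lemma}

\begin{proof}
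Unanimity is clear. Let $a=f(P_i,P_{-i})$ and $b=f(P_i',P_{-i})$ be distinct,
and let $x=r_1(P_i)$. It suffices to prove that
\begin{equation}\label{eq:every}
(a^s,z)\mathrel{P_i}(b^s,z)\qquad
\text{whenever } a^s\neq b^s \text{ and } z\in A^{-s},
\end{equation}
for then changing $b$ into $a$ one component at a time gives
$a\mathrel{P_i}b$.

Suppose that \eqref{eq:every} fails for some $s$ and $z$. Let $O$ be the
option set of voter $i$ under $f^s$ at $([P_j]^s)_{j\neq i}$. Then $b^s\in O$,
and $a^s$ is the $[P_i]^s$-best element of $O$. By Lemma~\ref{lem:cut}(iii),
$x^s$ and $b^s$ are connected in $G^s-a^s$. In particular $x^s\neq a^s$, and
so $x^s\notin O$. Take a path from $x^s$ to $b^s$ in $G^s-a^s$. Let $u$ be its
first vertex in $O$, and let $w\notin O$ be the preceding vertex. Then $w$ and
$x^s$ are connected in $G^s-u$.

Since $u\in O\setminus\{a^s\}$, we have
$(a^s,x^{-s})\mathrel{P_i}(u,x^{-s})$. By Lemma~\ref{lem:cut}(iii) again,
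$x^s$ and $a^s$ are connected in $G^s-u$. So $G^s-u$ contains a path from $w$
to $a^s$. Placing $u$ in front of it gives a path that has both ends in $O$
and passes through $w\notin O$. This contradicts
Proposition~\ref{prop:convex}.
\end{proof}

By Lemmas~\ref{lem:decompose} and~\ref{lem:assemble}, if $\D$ is
top-separable, then it is decomposable.

\subsection*{Part 3: Necessity}

\begin{lemma}\label{lem:topsep}
If $\D$ is decomposable, then it is top-separable.
\end{lemma}

\begin{proof}
Fix $s\in M$. The SCF $f(P_1,P_2)=\big(r_1(P_1)^s,r_1(P_2)^{-s}\big)$ is
assembled from marginal dictatorships, so it is strategy-proof. Let $P\in\D$
have peak $x$, let $v\in A^s\setminus\{x^s\}$ and $z\in A^{-s}$, and choose
$Q\in\D$ with peak $(v,z)$. Then $f(P,Q)=(x^s,z)$ and $f(Q,Q)=(v,z)$. Hence
$(x^s,z)\mathrel{P}(v,z)$.
\end{proof}

This proves (a). A multidimensional hybrid domain is top-separable by
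definition, so the last lemma proves (b).

\begin{lemma}\label{lem:hybrid}
If $\D$ is top-separable and contains complete reversals $\underline{P}$ and
$\overline{P}$, then it is a multidimensional hybrid domain.
\end{lemma}

\begin{proof}
Fix $s\in M$ and $z_0\in A^{-s}$. Label $A^s=\{1,\dots,q\}$ so that
$\underline{P}$ ranks $(1,z_0),\dots,(q,z_0)$ from best to worst, and let
$\prec^s$ be the usual order $<$. By top-separability,
$r_1(\underline{P})^s=1$ and $r_1(\overline{P})^s=q$. Applying
Lemma~\ref{lem:cut}(iii) to these two preferences, we obtain for every
$u\in A^s$:
\begin{equation}\label{eq:sides}
\text{in $G^s-u$, each $v<u$ is connected to $1$, and each $v>u$ is connected
to $q$.}
\end{equation}

Say that an edge $\{v,w\}$ of $G^s$ \emph{bypasses} $u$ if $v<u<w$. If no
vertex is bypassed, put $\underline{k}=\overline{k}=1$. Otherwise let
$\underline{k}+1$ be the least bypassed vertex and $\overline{k}-1$ the
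greatest, so that $1\leq\underline{k}$ and
$\underline{k}+2\leq\overline{k}\leq q$. In both cases
$\underline{x}^s=\underline{k}$ and $\overline{x}^s=\overline{k}$ are
thresholds, and no vertex outside
$\Int\langle\underline{k},\overline{k}\rangle$ is bypassed.

Let $P\in\D$, $u\in\Int\langle r_1(P)^s,v\rangle$ and
$u\notin\Int\langle\underline{k},\overline{k}\rangle$. As $u$ is not bypassed,
$r_1(P)^s$ and $v$ are not connected in $G^s-u$. By Lemma~\ref{lem:cut}(iii),
$(u,z)\mathrel{P}(v,z)$ for all $z\in A^{-s}$. This is condition (i) of
Definition~\ref{def:hybrid}.

For condition (ii), $G^s$ is connected by Lemma~\ref{lem:cut}(i). Suppose that
$\underline{k}<\overline{k}$ and that some
$v\in\langle\underline{k},\overline{k}\rangle$ has exactly one neighbor $w$ in
this interval. Recall that neither $\underline{k}$ nor $\overline{k}$ is
bypassed.

If $\underline{k}<v<\overline{k}$, then $v$ has no neighbor outside the
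interval. So $v$ is isolated in $G^s-w$. As $v\notin\{1,q\}$, this contradicts
\eqref{eq:sides}.

Let $v=\underline{k}$; the case $v=\overline{k}$ is symmetric. Every edge that
leaves $\{1,\dots,\underline{k}\}$ starts at $\underline{k}$ and ends in the
interval, so $\{\underline{k},w\}$ is the only such edge. Since
$\underline{k}+1$ is bypassed, it follows that $\underline{k}+1<w$. But in
$G^s-w$ no edge leaves $\{1,\dots,\underline{k}\}$, so $\underline{k}+1$ is
not connected to $1$. This again contradicts \eqref{eq:sides}.
\end{proof}

Theorem~\ref{thm:general} is now proved, and Theorem~\ref{thm:main} with it.

\end{document}
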